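\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\FF}{\mathbf{F}}
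\newcommand{\MHS}{\mathbf{MHS}_{\mathbb{Q}}}

\begin{document}

\title{Motivic geometry of Feynman integrals at every loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Hodge structures occur in massive Feynman graphs of a given loop order $L\geq2$, when the complex kinematics and the space-time dimension are unrestricted. Up to Tate twists, subquotients and extensions, they are exactly those of the double covers of $\PP^{3L-4}$. In particular every variety of dimension at most $3L-5$ occurs at $L$ loops: every curve at two loops, and every fourfold at three. The resulting bound $3L-4$ on the Hodge level is attained for generic kinematics.

For planar graphs the dimension is bounded by the number of edges shared by two loops, and the $L$-loop ladders give exactly the double covers of $\PP^{L-1}$. The case $L=2$ of this statement is the hyperelliptic theorem of Doran, Harder and Vanhove, together with its converse.
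\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the problem}

This paper asks which geometries can appear in a Feynman graph with a prescribed number of loops, and answers the question in terms of Hodge structures.

\begin{defn}
A \emph{Feynman graph} $\Gamma$ is a finite connected graph with at least one edge and no bridge. Each edge carries a squared mass $m_e^2\in\C^\times$ and each vertex a momentum $p_v\in\C^D$, with $\sum_vp_v=0$. The space $\C^D$ has its standard scalar product. We write $e(\Gamma)$ for the number of edges, $N=e(\Gamma)-1$, and $L=b_1(\Gamma)$ for the \emph{loop order}.
\end{defn}

The Symanzik polynomials of $\Gamma$ are
\[
\UU_\Gamma=\sum_{\mathsf T}\prod_{e\notin\mathsf T}x_e,\qquad
\FF_\Gamma=\UU_\Gamma\sum_em_e^2x_e-\sum_{\mathsf F}s_{\mathsf F}\prod_{e\notin\mathsf F}x_e .
\]
Here $\mathsf T$ runs over spanning trees, $\mathsf F$ runs over spanning $2$-forests, and $s_{\mathsf F}$ is the square of the total momentum of either tree of $\mathsf F$. Put $X_\Gamma=V(\FF_\Gamma)$ and $Y_\Gamma=V(\UU_\Gamma)$ in $\PP^N$.

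For even $D$, the Feynman integrals of $\Gamma$ are integrals over the real simplex of rational forms with poles on $X_\Gamma\cup Y_\Gamma$. Bloch--Esnault--Kreimer~\cite{BEK} and Brown~\cite{Brown} showed that, for Euclidean kinematics, the convergent ones are periods of the \emph{Feynman motive}
\begin{equation}\label{e:mot}
\mot_\Gamma=\HH^N\bigl(\PP_\Gamma-{}^{b}Z_\Gamma,\;B_\Gamma-(B_\Gamma\cap{}^{b}Z_\Gamma);\Q\bigr).
\end{equation}
In this formula $\PP_\Gamma$ is a toric blow up of $\PP^N$ with boundary $B_\Gamma$, and ${}^bZ_\Gamma$ is the strict transform of $Z_\Gamma=X_\Gamma\cup Y_\Gamma$. When $\UU_\Gamma$ is absent from the denominator one may take $Z_\Gamma=X_\Gamma$ instead. All our results hold for either choice.

If the loop order is allowed to grow, Belkale and Brosnan~\cite{BB} showed that the hypersurfaces $Y_\Gamma$ already generate a localized Grothendieck ring of all varieties. Perturbation theory, however, proceeds one loop order at a time, and at a fixed order the known geometries are rather special. At one loop the motives are mixed Tate over $\C$; see~\cite{Mounoud} for a recent account. At two loops, Bloch~\cite{Bloch} found an elliptic curve in the double box. Doran, Harder and Vanhove~\cite{DHV} then proved that the planar two-loop graphs, those of type $(a,1,c)$, involve only Tate pieces and hyperelliptic curves, for every $D$ and all kinematics. They also exhibited a K3 surface in the first non-planar case.

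For four-dimensional external momenta, the two-loop leading singularities were analysed in~\cite{Spectrum}. Curves of genus at most $3$, K3 surfaces and a del Pezzo surface appear there, and the authors note that no variety of general type of dimension greater than one had been identified in a Feynman integral. Beyond two loops there are many Calabi--Yau examples~\cite{BMHW} and some non-hyperelliptic curves~\cite{YGZ}, but no classification. The question of which varieties occur is recorded as open in~\cite{Bourjaily}.

\subsection{Main results}

\begin{defn}\label{d:cat}
\begin{enumerate}
\item The category \emph{generated} by a collection of mixed Hodge structures is the smallest full subcategory of $\MHS$ which contains the collection and $\Q$, and is closed under Tate twists, subquotients and extensions.
\item For $\delta\geq0$, let $\MHS^{(\delta)}$ be the category generated by the compactly supported cohomology of all double covers
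\[
y^2=g(u_1,\dots,u_\delta),\qquad g\in\C[u_1,\dots,u_\delta].
\]
\end{enumerate}
\end{defn}

For $\delta=0$ we get the mixed Tate structures. For $\delta=1$ we get the hyperelliptic category of~\cite{DHV}, closed under subquotients. In general $\MHS^{(\delta)}$ contains $\HH_c^*(W;\Q)$ for every variety $W$ of dimension less than $\delta$ (Lemma~\ref{l:type}).

\begin{theorem*}[Theorem~\ref{t:main}]
Fix $L\geq2$, and let $\Gamma$ run over all Feynman graphs of loop order $L$, in all dimensions $D$. Then each of the three collections
\[
\{\HH^*(X_\Gamma;\Q)\},\qquad\{\HH^{N-1}(X_\Gamma;\Q)\},\qquad\{\mot_\Gamma\}
\]
generates exactly the category $\MHS^{(3L-4)}$.
\end{theorem*}

The whole category is obtained from the subdivisions of any one $3$-edge-connected cubic graph, with all masses equal to $1$ and all $p_v^2\neq0$. In particular we have universality at a loop order which depends only on the dimension of the target.

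\begin{corollary*}[Corollary~\ref{c:universal}]
Let $W$ be a variety of dimension at most $3L-5$, and let $H$ be a simple non-Tate constituent of $\HH^*_c(W;\Q)$. There is an $L$-loop Feynman graph $\Gamma$ such that Tate twists of $H$ are direct summands of $\Gr^W_{N-1}\HH^{N-1}(X_\Gamma;\Q)$ and of $\Gr^W_{N+1}\mot_\Gamma$.
\end{corollary*}

The \emph{level} of a mixed Hodge structure is the largest $|p-q|$ with $h^{p,q}\neq0$. By the theorem, the level at $L$ loops is at most $3L-4$. Reaching this bound does not require special kinematics.

\begin{theorem*}[Theorem~\ref{t:generic}]
For each $L\geq2$ there are $L$-loop graphs such that, for large $D$ and generic masses and momenta, $\HH^{N-1}(X_\Gamma;\Q)$ has level $3L-4$. The extremal Hodge number can be made arbitrarily large.
\end{theorem*}

Planar graphs obey a second bound.

\begin{defn}
A Feynman graph is \emph{planar} if it is drawn in the plane so that every vertex with $p_v\neq0$ lies on the outer face. An edge is \emph{outer} if it borders the outer face, and \emph{interior} otherwise. The number of interior edges is $\iota(\Gamma)$.
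\end{defn}

\begin{theorem*}[Theorems~\ref{t:upper} and~\ref{t:main}]
If $\Gamma$ is planar, then $\HH^*(X_\Gamma;\Q)$ and $\mot_\Gamma$ lie in $\MHS^{(\iota(\Gamma))}$. For $L\geq2$, the $L$-loop planar graphs with all vertices on the outer face generate exactly $\MHS^{(L-1)}$, and the ladders with subdivided rails suffice.
\end{theorem*}

The constructions rest on a description of the maximal cuts, that is, of the loci in loop momentum space where all inverse propagators vanish.

\begin{theorem*}[Theorem~\ref{t:cuts}]
For $L\geq2$, the maximal cuts of $L$-loop Feynman graphs are, up to isomorphism, exactly the affine schemes defined by $3L-3$ equations of degree at most two.
\end{theorem*}

\begin{remark}
The upper bounds hold in every dimension, including $D=4$. In the converse statements the momenta are complex, and $D$ and the number of legs grow with the equations of the target. This is to be expected, since for fixed $L$ and $D$ there are only finitely many independent topologies~\cite{BY}. As in the main theorem of~\cite{DHV}, the statements concern the motive of the graph. We do not claim that one particular scalar integral detects every constituent.
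\end{remark}

\subsection{Relation with earlier work}

That one chain of edges gives a quadric fibration on $X_\Gamma$ is a basic tool in~\cite{DHV}. Huang, Huang and Ma~\cite{HHM} use all chains at once, under the name of branches, to write an $L$-loop integral as an integral of a one-loop-like function over at most $3L-4$ parameters. Our first upper bound is the Hodge-theoretic counterpart of their representation. The relation of quadric fibrations to double covers and Prym varieties is classical~\cite{Reid,Beauville}, and Marcolli--Tabuada~\cite{MT} applied it to the sunset graph in momentum space. The main new points here are the converse and the planar classification.

Bourjaily, McLeod, von Hippel and Wilhelm~\cite{BMHW} measure the dimension of the geometry of an integral by its \emph{rigidity}. They observed in planar examples that rigidity is bounded by the number of propagators shared between loops. McLeod and von Hippel~\cite{MvH} gave evidence for dimension $L-1$ in tree-like arrangements of traintracks. Our planar theorem proves the Hodge-theoretic form of both upper bounds. It is also conjectured in~\cite{BMHW} that rigidity is at most $2(L-1)$ when $D=4$. Theorem~\ref{t:generic} does not contradict this, because it uses larger $D$.

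Two standard devices enter the converse. One is the linearization of polynomials by auxiliary variables, due to Higman~\cite{Higman} and Valiant~\cite{Valiant}. The other is the insensitivity of middle cohomology to adding a product of two new variables, an instance of the Thom--Sebastiani principle.

\subsection{Examples}

\begin{itemize}
\item At two loops we obtain $\HH^1$ of every curve, hence of every abelian variety, and every double plane, including those of general type. Example~\ref{x:klein} places the Klein quartic in a graph with $117$ edges.
\item A very general abelian threefold contains no hyperelliptic curve~\cite{Pirola}. Its $\HH^1$ therefore occurs in a non-planar two-loop graph, but in no graph of type $(a,1,c)$.
\item At three loops we obtain every variety of dimension at most four, and so every Calabi--Yau threefold and fourfold. The three-loop ladders already contain every curve.
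\end{itemize}

\subsection{Further directions}

We determine the simple constituents, but not which extensions between them are realized by Feynman motives. For planar graphs in which some loop has no outer edge we prove only the upper bound. It would also be useful to know the least $D$ in which a given variety appears.

\subsection{Organisation of the paper}

Section~\ref{s:background} fixes notation and gives a criterion for a Hodge structure to occur in $\mot_\Gamma$. Section~\ref{s:general} contains the computations with quadrics. The upper bounds are proved in Section~\ref{s:upper}. In Section~\ref{s:cuts} we construct graphs with prescribed maximal cuts, and in Section~\ref{s:realize} we deduce the classification.

\section{Background}\label{s:background}

\subsection{Hodge-theoretic conventions}

Varieties are over $\C$ and may be reducible. Cohomology has rational coefficients. We use the long exact sequence in $\HH^*_c$ of a closed subvariety, and the following facts; see~\cite{Deligne,PS}.

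\begin{enumerate}
\item[(H1)] The weight graded pieces of the cohomology of a variety or pair are polarizable. They are therefore semisimple, and self-dual up to a Tate twist.
\item[(H2)] The group $\HH^k_c(V)$ has weights at most $k$, and its Hodge types satisfy $0\leq p,q\leq\dim V$. Hence, for $V^\circ\subseteq V$ open, $\Gr^W_k\HH^k_c(V^\circ)\to\Gr^W_k\HH^k_c(V)$ is injective. We call $\Gr^W_k\HH^k_c$ the \emph{top weight part}.
\item[(H3)] If $S$ is smooth and affine of pure dimension $s$, then $\HH^k_c(S\times\A^m)=0$ for $k<s+2m$.
\end{enumerate}

A simple Hodge structure \emph{occurs} in a mixed Hodge structure if one of its Tate twists is a constituent. A variety $V$ is \emph{of type $\delta$} if $\HH^*_c(V)\in\MHS^{(\delta)}$. Type $\delta$ implies type $\delta+1$, and it passes to quotients by finite groups. If two among a variety, a closed subvariety and its complement are of type $\delta$, so is the third.

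\begin{lemma}\label{l:type}
\begin{enumerate}
\item Every variety of dimension less than $\delta$ is of type $\delta$.
\item Every principal $(\Z/2)^r$-cover of a locally closed subset of $\A^\delta$ is of type $\delta$.
\item A product of varieties of types $\delta_1$ and $\delta_2$ is of type $\delta_1+\delta_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cover $y^2=f^2$ contains a closed copy of $\A^\delta$ with complement $\A^\delta-V(f)$. So every hypersurface in $\A^\delta$ is of type $\delta$. An irreducible variety of dimension $n<\delta$ is birational to a hypersurface in $\A^{n+1}$, and we conclude by induction on $n$.

(2) Each isotypic part of the cohomology comes from an intermediate cover of degree at most $2$. Such a cover either has dimension less than $\delta$, or agrees over a dense open set with $\A^\delta$ or with some $y^2=g$. Now use (1).

(3) The tensor product is exact, so it suffices to treat the product of two covers $y_1^2=g_1$ and $y_2^2=g_2$. If some $g_i$ is zero, that factor is an affine space. Otherwise apply (2) where $g_1g_2\neq0$, and (1) to the complement.
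\end{proof}

\begin{lemma}\label{l:gen}
Let $H\in\MHS^{(\delta)}$ be simple and not Tate. There is an irreducible variety $W$ of some dimension $n$ with the following properties.
\begin{enumerate}
\item Either $n<\delta$, or $W$ is a double cover $y^2=g$ of $\A^\delta$.
\item A twist of $H$ is a summand of $\Gr^W_n\HH^n_c(W')$ for every $W'$ birational to $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The structure $H$ occurs in some cover $y^2=g$. If that cover is reducible, then $g=f^2$ and $H$ occurs in $V(f)$. So $H$ occurs in $\HH_c^*(W)$ for some irreducible $W$ satisfying (1). Choose $W$ of minimal dimension $n$. Then $H$ occurs in no variety of smaller dimension, so the multiplicity of each twist of $H$ in $\HH^k_c(W')$ is the same for all $W'$ birational to $W$.

Taking $W'$ smooth and affine shows that $H$ occurs only in degrees $k\geq n$. Taking $W'$ smooth and projective shows that a twist occurring in degree $k$ has weight $k$, and that $H$ then also occurs in degree $2n-k$. Hence $k=n$.
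\end{proof}

\subsection{Momentum space and chains}

Orient the edges of $\Gamma$. Put $\Lambda=\HH_1(\Gamma;\C)$, and let $\beta_e\in\Lambda^\vee$ be the coefficient of the edge $e$. Choose vectors $r_e\in\C^D$ whose signed sum at each vertex $v$ is $p_v$. Conversely, any choice of the $r_e$ defines momenta $p_v$ with sum zero. The inverse propagators are the functions
\[
q_e(k)=m_e^2-(\beta_e(k)+r_e)^2,\qquad k\in\Lambda\otimes\C^D,
\]
and the \emph{maximal cut} is the scheme they define. In an integral basis of cycles write $k=(k_1,\dots,k_L)$ and
\[
\sum_ex_eq_e(k)=J-2\sum_ib_i\cdot k_i-\sum_{i,j}M_{ij}\,k_i\cdot k_j ,
\]
where $J$, $b_i$ and the symmetric matrix $M$ are linear in $x$. It is standard~\cite{Weinzierl} that
\begin{equation}\label{e:UF}
\UU_\Gamma=\det M,\qquad\FF_\Gamma=J\det M+\sum_{i,j}\operatorname{adj}(M)_{ij}\,b_i\cdot b_j .
\end{equation}
Where $\UU_\Gamma\neq0$, put $\Phi_\Gamma=\FF_\Gamma/\UU_\Gamma$ and $k'=k+M^{-1}b$. Then
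\begin{equation}\label{e:square}
\sum_ex_eq_e(k)=\Phi_\Gamma-\sum_{i,j}M_{ij}\,k'_i\cdot k'_j .
\end{equation}

Two edges belong to the same \emph{chain} if $\beta_e=\pm\beta_{e'}$. We orient the edges so that $\beta_e$ has a common value $\beta_c$ on each chain $c$, and write $\kappa(\Gamma)$ for the number of chains. Choose a base edge $e_c$ in each chain. We use the linear coordinates
\begin{equation}\label{e:ut}
u_c=\sum_{e\in c}x_e,\qquad t_e=x_e\quad(e\text{ not a base edge}).
\end{equation}
The matrix $M$ depends only on $u$. By~\eqref{e:UF}, $\UU_\Gamma$ is independent of $t$ and $\FF_\Gamma$ has degree at most $2$ in $t$.

Contracting all edges other than the base edges preserves $L$. For $L\geq2$ the resulting graph has $\kappa(\Gamma)-L+1$ vertices, all of valence at least $3$. Therefore
\begin{equation}\label{e:kappa}
\kappa(\Gamma)\leq3L-3 .
\end{equation}

\subsection{The Bloch--Esnault--Kreimer--Brown motive}

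Let $\gamma$ be a proper subset of the edges, and let $\UU_\gamma$ be the product of the first Symanzik polynomials of its components. The terms of lowest degree in the variables of $\gamma$ in $\UU_\Gamma$ and $\FF_\Gamma$ are, respectively~\cite[\S2]{Brown},
\begin{equation}\label{e:fact}
\UU_\gamma\,\UU_{\Gamma/\gamma}\qquad\text{and}\qquad\UU_\gamma\,\FF_{\Gamma/\gamma}.
\end{equation}
The smooth projective toric variety $\PP_\Gamma$ is obtained by blowing up subspaces $V(x_e\mid e\in\gamma)$ for certain $\gamma$ containing a cycle. We need two of its properties~\cite{BEK,Brown}: it is isomorphic to $\PP^N$ over $\PP^N-Y_\Gamma$, and ${}^bZ_\Gamma$ contains no torus fixed point. Write $\TT_\Gamma$ for the dense torus of $\PP^N$.

\begin{lemma}\label{l:toric}
Let $P'$ be the toric variety of the Newton polytope of $\FF_\Gamma$. The complement $V'$ of the closure of $Z_\Gamma\cap\TT_\Gamma$ in $P'$ is affine. Both $\PP_\Gamma$ and the permutohedral variety map to $P'$, and \eqref{e:mot} can be computed on any of these three varieties.
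\end{lemma}

\begin{proof}
Every monomial of $\FF_\Gamma$ is a monomial of $\UU_\Gamma\sum x_e$. Give the variables generic weights. By the greedy algorithm for spanning trees, the lightest monomial of $\UU_\Gamma$ depends only on the order of the weights. Since there is no bridge, it is divisible by the lightest variable $x_e$. The lightest monomial of $\UU_\Gamma\sum x_e$ is then divisible by $x_e^2$, so its coefficient in $\FF_\Gamma$ is $m_e^2\neq0$.

Thus the Newton polytope of $\FF_\Gamma$ is the Minkowski sum of that of $\UU_\Gamma$ and the standard simplex. In particular $P'$ maps to $\PP^N$, and the permutohedral fan refines the fan of $P'$. So does the fan of $\PP_\Gamma$, because ${}^bZ_\Gamma$ avoids the fixed points.

On $P'$ the polynomials $\FF_\Gamma$ and $\UU_\Gamma\FF_\Gamma$ are sections of ample line bundles which vanish at no fixed point. On any toric variety over $P'$ their zero loci contain no orbit, and so are the closures of their zero loci in $\TT_\Gamma$. Hence $V'$ is affine. The maps between the pairs in question are proper and are isomorphisms off the toric boundary, so they induce isomorphisms on relative cohomology.
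\end{proof}

The next result lets us work on an open part of $X_\Gamma$ and ignore the rest of it.

\begin{proposition}\label{p:survive}
Let $X^\circ$ be open in $X_\Gamma-Y_\Gamma$, and let $H$ be a simple non-Tate summand of $\Gr^W_{N-1}\HH^{N-1}_c(X^\circ)$. Then $H$ is a summand of $\Gr^W_{N-1}\HH^{N-1}(X_\Gamma)$, and $H(-1)$ is a summand of $\Gr^W_{N+1}\mot_\Gamma$.
\end{proposition}

\begin{proof}
The first claim is (H2). Put $V=\PP_\Gamma-{}^bZ_\Gamma$ and $\Omega=\PP^N-(X_\Gamma\cup Y_\Gamma)\subseteq V$. Since $X^\circ$ is open in ${}^bZ_\Gamma$, we have a residue morphism
\[
\rho:\HH^N(V)\longrightarrow\HH^{N-1}({}^bZ_\Gamma)^\vee(-N)\longrightarrow\HH^{N-1}_c(X^\circ)^\vee(-N).
\]
The cokernel of the first arrow embeds in $\HH^{N+1}(\PP_\Gamma)$, which is Tate. By (H2), the second arrow is surjective on $\Gr^W_{N+1}$. So $H^\vee(-N)\cong H(-1)$ is a constituent of the image of $\rho$. Moreover $\rho$ factors through $\HH^N(\Omega)$, because $X^\circ$ is closed in the open subset $\Omega\cup X^\circ$ of $\PP_\Gamma$. It remains to show that $\mot_\Gamma$ and $\HH^N(V)$ have the same image in $\HH^N(\Omega)$.

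The proper map $\pi:V\to V'$ is an isomorphism over $\Omega$ and over the torus. The decomposition theorem~\cite{BBD} gives
\[
R\pi_*\Q[N]\cong\mathrm{IC}_{V'}\oplus\mathcal R,
\]
where $\mathcal R$ vanishes on both of these open sets. Let $j:\TT_\Gamma-Z_\Gamma\to V'$ be the inclusion. The map $\mot_\Gamma\to\HH^N(V)$ is induced by $j_!\Q[N]\to R\pi_*\Q[N]$. By adjunction its component in $\mathcal R$ is zero. Since $j$ is affine, $j_!\Q[N]$ is perverse, and the other component is the canonical surjection onto $\mathrm{IC}_{V'}$.

By Artin's vanishing theorem~\cite{BBD}, the functor $\mathbb H^0$ is right exact on perverse sheaves on the affine variety $V'$. So the image of $\mot_\Gamma$ is the summand $\mathbb H^0(V',\mathrm{IC}_{V'})$ of $\HH^N(V)$. The complementary summand $\mathbb H^0(V',\mathcal R)$ restricts to zero on $\Omega$.
\end{proof}

\section{General computations}\label{s:general}

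\subsection{Affine quadric fibrations}

\begin{lemma}\label{l:quad}
Let $S\subseteq\A^\delta$ be locally closed. Suppose $V\subseteq S\times\A^m$ is defined by one equation of degree at most $2$, and finitely many equations and inequations of degree at most $1$, in the coordinates of $\A^m$, with coefficients regular on $S$. Then $V$ is of type $\delta$.
\end{lemma}

\begin{proof}
Passing to complements removes the inequations. By noetherian induction we may assume that $S$ is irreducible and replace it by any dense open subset. We may then solve the linear equations and complete squares. If $V$ is not empty, the remaining equation becomes
\[
\sum_{i=1}^ra_it_i^2=t_{r+1}\qquad\text{or}\qquad\sum_{i=1}^ra_it_i^2=g,
\]
where the $a_i$ are units and $g$ is a unit or zero. In the first case $V$ is the product of $S$ and an affine space. In the second, let $S'\to S$ be the cover obtained by adjoining square roots of the $a_i$, and of $g$ if $g\neq0$. Then $V$ is a finite quotient of $S'\times Q$ for a constant affine quadric $Q$. As $\HH^*_c(Q)$ is mixed Tate, Lemma~\ref{l:type} applies.
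\end{proof}

A superscript $-$ denotes the anti-invariant part of the cohomology of a double cover.

\begin{lemma}\label{l:odd}
Let $a_1,\dots,a_{2j+1},g$ be units on a variety $S$, with $j\geq1$. Let $V\subseteq S\times\A^{2j+1}$ be given by $\sum a_it_i^2=g$, and let $\widetilde S$ be the cover $y^2=g\prod a_i$ of $S$. Then $\HH^n_c(\widetilde S)^-(-j)$ is a direct summand of $\HH^{n+2j}_c(V)$ for all $n$.
\end{lemma}

\begin{proof}
As above, $V=(S'\times Q)/G$, where $G=(\Z/2)^{2j+2}$ and $Q$ is the quadric $\sum s_i^2=1$ in the variables $s_i=t_i\sqrt{a_i}/\sqrt g$. We have $\HH^{2j}_c(Q)=\Q(-j)$, generated by the class of the real sphere. Each generator of $G$ changes the sign of an odd number of the $s_i$, so it acts on this class by $-1$. This is the character by which $G$ acts on $\sqrt g\prod\sqrt{a_i}$. The K\"unneth formula gives the claim.
\end{proof}

\subsection{Stable equivalence}

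In this subsection $S$ is smooth, affine and of pure dimension. For a function $h$ on $S\times\A^m$ put
\[
K(h)=\HH^{d-1}_c(V(h)),\qquad d=\dim S+m .
\]
Two such functions are \emph{stably equivalent over $S$} if they become isomorphic over $S$ after adding to each a sum $\sum\alpha_i\eta_i$ of products of new variables. This is an equivalence relation, and it is preserved by restriction to open subsets of $S$.

\begin{lemma}\label{l:stable}
Let $h$ be a function on $S\times\A^m$ with $m\geq2$.
\begin{enumerate}
\item If $f\in\mathcal O(S)$ defines a smooth divisor $S_1$ and $\eta$ is a new variable, then
\[
K(h+f\eta)\cong K(h|_{S_1\times\A^m})(-1).
\]
\item If $h'$ on $S\times\A^{m'}$ is stably equivalent to $h$ and $m'\geq2$, then $K(h')\cong K(h)(-j)$, where $2j=m'-m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The closed part $f=0$ of $V(h+f\eta)$ is $V(h,f)\times\A^1$. Its complement is isomorphic to $(S-S_1)\times\A^m$. By (H3) this complement has no compactly supported cohomology in degrees at most $d+1$. So $\HH^d_c(V(h+f\eta))\cong\HH^{d-2}_c(V(h,f))(-1)$.

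(2) Apply (1) to the base $S\times\A^1$, with $f$ the new coordinate $\alpha$. This gives $K(h+\alpha\eta)\cong K(h)(-1)$.
\end{proof}

In Lemmas~\ref{l:odd} and~\ref{l:stable} a twist by $-j$ always accompanies a shift of degree by $2j$. Top weight parts therefore correspond to one another.

\begin{lemma}[Linearization]\label{l:linear}
Let $\lambda_1,\dots,\lambda_r$ be units and $\mu_0,\dots,\mu_r$ functions on $S$. Let $\phi,\psi$ be affine functions on $\A^m$. Introduce new variables $\alpha_j,\eta_j$ for $1\leq j\leq r$, and put $\eta_0=\phi$. Then an affine change of the new variables transforms
\begin{equation}\label{e:gadget}
\sum_{j=1}^r\alpha_j(\lambda_j\eta_j-\mu_{j-1}\eta_{j-1})+\mu_r\eta_r\psi
\qquad\text{into}\qquad
\frac{\mu_0\cdots\mu_r}{\lambda_1\cdots\lambda_r}\,\phi\psi+\sum_{j=1}^r\alpha'_j\eta'_j .
\end{equation}
\end{lemma}

\begin{proof}
The substitution $\eta'_j=\lambda_j\eta_j-\mu_{j-1}\eta_{j-1}$ is triangular and invertible. It gives
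\[
\eta_r=\frac{\mu_0\cdots\mu_{r-1}}{\lambda_1\cdots\lambda_r}\,\phi+\sum_j\nu_j\eta'_j
\]
for some $\nu_j\in\mathcal O(S)$. Put $\alpha'_j=\alpha_j+\nu_j\mu_r\psi$.
\end{proof}

\section{Double cover motives for general and planar graphs}\label{s:upper}

\subsection{The graph hypersurfaces}

The two propositions of this subsection hold for arbitrary masses, including zero.

\begin{proposition}\label{p:chains}
The varieties $X_\Gamma$, $Y_\Gamma$ and $X_\Gamma\cap Y_\Gamma$ are of type $\kappa(\Gamma)-1$.
\end{proposition}

\begin{proof}
Use the coordinates~\eqref{e:ut}. Each of the three varieties meets the linear space $u=0$ in a quadric or in the whole space. The rest of $\PP^N$ is a disjoint union of cells $\A^i\times\A^m$ with $i\leq\kappa(\Gamma)-1$, on which the first nonzero $u_c$ is $1$ and the $t_e$ are the coordinates of $\A^m$. Apply Lemma~\ref{l:quad} with $S=\A^i$ and with $S=V(\UU_\Gamma)\subseteq\A^i$.
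\end{proof}

In the planar case we use a different fibration. The substitution below is suggested by the rescaling of dual points familiar from dual conformal symmetry. At two loops it takes the place of the birational map in~\cite[\S5.1]{DHV}.

\begin{proposition}\label{p:planar}
If $\Gamma$ is planar, then $X_\Gamma$, $Y_\Gamma$ and $X_\Gamma\cap Y_\Gamma$ are of type $\iota(\Gamma)$.
\end{proposition}

\begin{proof}
Take the bounded faces $1,\dots,L$ as a basis of cycles. With suitable orientations, $\beta_e(k)=k_i$ for $e$ in the set $E_i$ of outer edges of the face $i$. For an interior edge between the faces $i$ and $j$, written $e=ij$, we have $\beta_e(k)=\pm(k_i-k_j)$. The boundary of the outer face is connected, so we may choose $r_e=0$ on all interior edges. Denote their variables by $z_e$. Then
\begin{equation}\label{e:planarM}
M_{ii}=\sum_{e\in E_i}x_e+\sum_{j}\sum_{e=ij}z_e,\qquad M_{ij}=-\sum_{e=ij}z_e\quad(i\neq j),\qquad b_i=\sum_{e\in E_i}x_er_e .
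\end{equation}

We first treat the affine cones. For $\epsilon\in\{0,1\}^L$, let $A_\epsilon\subseteq\A^{e(\Gamma)}$ be the stratum on which $M_{ii}\neq0$ exactly when $\epsilon_i=1$. Let $\widetilde A_\epsilon$ be the Galois cover obtained by adjoining $w_i=\sqrt{M_{ii}}$ when $\epsilon_i=1$. Put $w_i=1$ when $\epsilon_i=0$, and substitute
\[
x_e=w_i\xi_e\quad(e\in E_i),\qquad z_e=w_iw_j\zeta_e\quad(e=ij).
\]
In the variables $(\zeta,\xi,w)$, the cover $\widetilde A_\epsilon$ is defined by the conditions $w_i\neq0$ or $w_i=1$, together with
\[
\sum_{e\in E_i}\xi_e+\sum_j\sum_{e=ij}\zeta_ew_j=\epsilon_iw_i\qquad(1\leq i\leq L).
\]
All of these have degree at most $1$ in $(\xi,w)$.

We have $M_{ij}=w_iw_jM'_{ij}$, where $M'$ has diagonal $\epsilon$ and depends only on $\zeta$. Also $b_i=w_ib'_i$ with $b_i'$ linear in $\xi$, and $J$ has degree at most $2$ in $(\xi,w)$. By~\eqref{e:UF},
\[
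\UU_\Gamma=\Bigl(\prod w_i^2\Bigr)\det M',\qquad
\FF_\Gamma=\Bigl(\prod w_i^2\Bigr)\Bigl(J\det M'+\sum_{i,j}\operatorname{adj}(M')_{ij}\,b'_i\cdot b'_j\Bigr).
\]
The last factor has degree at most $2$ in $(\xi,w)$. Apply Lemma~\ref{l:quad} over the space $\A^{\iota(\Gamma)}$ of the $\zeta_e$, and over its subvariety $\det M'=0$. Taking finite quotients and the union over $\epsilon$, we find that the three affine cones are of type $\iota(\Gamma)$.

Finally, a projective variety $V$ and its punctured cone $V^\times$ are related by the Gysin sequence $\HH^{k-2}(V)(-1)\to\HH^k(V)\to\HH^{k+1}_c(V^\times)$. Induction on $k$ finishes the proof.
\end{proof}

\subsection{The Feynman motive}

\begin{theorem}\label{t:upper}
Let $\delta(\Gamma)=\kappa(\Gamma)-1$, or let $\Gamma$ be planar and $\delta(\Gamma)=\iota(\Gamma)$. Then $\HH^*(X_\Gamma)$ and $\mot_\Gamma$ lie in $\MHS^{(\delta(\Gamma))}$.
\end{theorem}

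\begin{proof}
Only $\mot_\Gamma$ remains to be treated. Consider a flag of edge sets $\emptyset=\gamma_0\subsetneq\dots\subsetneq\gamma_s=E(\Gamma)$, and put $\Gamma_i=\gamma_i/\gamma_{i-1}$. Delete the bridges of each $\Gamma_i$, and call the remaining components that have an edge the \emph{pieces} of the flag. Then $\UU_{\Gamma_i}$ is the product of the polynomials of its pieces, and $\Gamma_s$ is a single piece. We give zero momenta to the other pieces.

\smallskip
\noindent(1) \emph{The sum of $\delta$ over the pieces is at most $\delta(\Gamma)$.} In the planar case, an outer edge remains outer under deletion and contraction of other edges, which proves the claim. In the other case, a cycle of $\Gamma_i$ lifts to a cycle of $\gamma_i$, and a cycle of $\Gamma$ is a union of chains. So a chain of $\Gamma$ can meet a piece of $\Gamma_i$ only for the least $i$ such that $\gamma_i$ contains it. It then meets at most one chain of one piece. Hence the sum of $\kappa$ over the pieces is at most $\kappa(\Gamma)$.

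\smallskip
\noindent(2) \emph{The varieties $\TT_\Gamma-Z_\Gamma$ and $\TT_\Gamma-Y_\Gamma$ are of type $\delta(\Gamma)$.} By Propositions~\ref{p:chains} and~\ref{p:planar}, this holds for $\PP^N-Z_\Gamma$. By~\eqref{e:fact}, the stratum of $\PP^N-Z_\Gamma$ on which exactly the variables in $\gamma$ vanish is empty if $\gamma$ contains a cycle, and is $\TT_{\Gamma/\gamma}-Z_{\Gamma/\gamma}$ otherwise. Since $\delta(\Gamma/\gamma)\leq\delta(\Gamma)$ by (1), the claim follows by induction on the number of edges. The same argument applies to $Y_\Gamma$.

\smallskip
\noindent(3) \emph{Conclusion.} By Lemma~\ref{l:toric} we may compute $\mot_\Gamma$ on the permutohedral variety, whose torus orbits $O$ correspond to flags. Let $\overline Z$ be the closure of $Z_\Gamma\cap\TT_\Gamma$ there. By~\eqref{e:fact},
\[
O-\overline Z\cong\prod_{i<s}(\TT_{\Gamma_i}-Y_{\Gamma_i})\times(\TT_{\Gamma_s}-Z_{\Gamma_s}).
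\]
This is the product of a torus and one factor as in (2) for each piece. By (1) and Lemma~\ref{l:type}(3), it is of type $\delta(\Gamma)$. The same then holds for $\overline O-\overline Z$, for every orbit closure $\overline O$. These varieties are smooth, so by Poincar\'e duality and (H1) their ordinary cohomology lies in $\MHS^{(\delta(\Gamma))}$. Their cohomology groups make up the first page of the spectral sequence computing~\eqref{e:mot}.
\end{proof}

\section{Graphs with prescribed maximal cuts}\label{s:cuts}

From now on we fix a connected graph $\Gamma_0$ with $L\geq2$ loops and with no self-loop or cut vertex. We assume that it is of one of two kinds.

\begin{enumerate}
\item[(G)] $\Gamma_0$ is $3$-edge-connected. We put $\delta=e(\Gamma_0)-1$ and allow all edges to be subdivided.
\item[(P)] $\Gamma_0$ is a plane graph, every bounded face has an outer edge, and two bounded faces share at most one edge. We put $\delta=\iota(\Gamma_0)$ and allow only outer edges to be subdivided.
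\end{enumerate}

An \emph{admissible subdivision} is such a subdivision $\Gamma$, made into a Feynman graph with $D$ even and all $m_e^2=1$. In case (G) we require $p_v^2\neq0$ at every vertex. In case (P) we require $p_v^2\neq0$ on the outer face and $p_v=0$ elsewhere. Theorem~\ref{t:upper} applies to $\Gamma$ with $\delta(\Gamma)=\delta$.

In case (G) the chains correspond to the edges of $\Gamma_0$. In case (P) they are the single interior edges and the sets $E_i$ of outer edges of the faces; we write $e_i$ for the base edge of $E_i$.

\subsection{Choosing the kinematics}

\begin{lemma}\label{l:chain}
Let $\C^D=\C^{D'}\oplus\C^{D''}$ be an orthogonal sum with $D''\geq4$. Let $A\subseteq\C^{D'}$ be an affine subspace not containing $0$, and put
\[
\Sigma_A=\{r\in\C^D\mid(k+r)^2=k^2\text{ for all }k\in A\}.
\]
Then $\Sigma_A$ is irreducible, and it contains $0$ and a vector with $r^2\neq0$. The affine functions $(k+r)^2-k^2$, for $r\in\Sigma_A$, have common zero locus $A$.
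\end{lemma}

\begin{proof}
Fix $a\in A$ and let $A^\perp\subseteq\C^D$ be the orthogonal complement of $A-a$. Then $\Sigma_A$ is the quadric $r^2+2a\cdot r=0$ in $A^\perp$. Its quadratic part has rank at least $4$, so it is irreducible and spans $A^\perp$. For $r\in\Sigma_A$ we have $(k+r)^2-k^2=2r\cdot(k-a)$, which gives the last claim. Since $a\notin A-a$, the function $a\cdot r$ is not identically zero on $A^\perp$. Hence $r^2=-2a\cdot r$ is not identically zero on $\Sigma_A$.
\end{proof}

For an edge $e$ of a chain $c$ other than the base edge, the difference $\ell_e=q_e-q_{e_c}$ is an affine function of $k$.

\begin{proposition}\label{p:kin}
In case \textup{(G)}, let a polynomial $Q_c(v)$ of degree at most $2$ on $\A^n$ be given for each edge $c$ of $\Gamma_0$.

In case \textup{(P)}, let $\A^n=\prod_{i=1}^L\A^{n_i}$. Let a polynomial $Q_i(v_i)$ of degree at most $2$ be given for each face, and a function $R_e(v_i,v_j)$, affine in each argument, for each interior edge $e=ij$.

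Then there is an admissible subdivision for which the $\ell_e$, at least two in number, are part of a system of affine coordinates $(v,\ell)$ on $\Lambda\otimes\C^D$, with $v\in\A^n$, such that on $\ell=0$:
\[
\textup{(G)}\quad q_{e_c}=Q_c;\qquad\qquad\textup{(P)}\quad q_{e_i}=Q_i,\qquad q_e-q_{e_i}-q_{e_j}=R_e\quad(e=ij).
\]
\end{proposition}

\begin{proof}
Any vector space $W$ with a symmetric bilinear form $\Theta$ has an injective isometry $G$ into $\C^{D'}$, where $D'=2\dim W$. Indeed, send $w$ to $(w,\Theta(w,\cdot))$ in $W\oplus W^\vee$, with the nondegenerate quadratic form $(w,f)\mapsto f(w)$. We take $D=D'+D''$ with $D''\geq4$ even, and write $\hat v=(1,v)$.

\smallskip
\noindent(1) \emph{The quadratic equations in case \textup{(G)}.} By Menger's theorem, each edge $c$ of $\Gamma_0$ lies on two cycles $\sigma,\sigma'$ with no other common edge. The quadratic form $\beta\mapsto\pm\beta(\sigma)\beta(\sigma')$ thus gives a symmetric bilinear form $\theta_c$ on $\Lambda^\vee$ with $\theta_c(\beta_c,\beta_c)=1$ and $\theta_c(\beta_{c'},\beta_{c'})=0$ for $c'\neq c$. Let $\Theta_c$ be the symmetric form on $\C^{n+1}$ with $\Theta_c(\hat v,\hat v)=1-Q_c(v)$. Take
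\[
W=\Lambda^\vee\otimes\C^{n+1},\qquad\Theta=\sum_c\theta_c\otimes\Theta_c .
\]
Define an affine embedding $\varphi:\A^n\to\Lambda\otimes\C^D$ by $\beta(\varphi(v))=G(\beta\otimes\hat v)$ for all $\beta\in\Lambda^\vee$. Then $1-\beta_c(\varphi(v))^2=Q_c(v)$.

Put $A_c=\beta_c(\varphi(\A^n))$, an affine subspace not containing $0$. We claim that
\begin{equation}\label{e:image}
\varphi(\A^n)=\{k\mid\beta_c(k)\in A_c\text{ for all }c\}.
\end{equation}
Suppose $\beta_c(k)=G(\beta_c\otimes\hat v_c)$ for all $c$. At a vertex of $\Gamma_0$ we have a relation $\sum\pm\beta_c=0$, and hence $\sum\pm\beta_c\otimes\hat v_c=0$. Since the vertex is not a cut vertex, this is the only linear relation among the $\beta_c$ of its edges. So the $v_c$ agree at each vertex. By connectedness they are all equal, which proves~\eqref{e:image}.

\smallskip
\noindent(2) \emph{The quadratic equations in case \textup{(P)}.} Take $W=\bigoplus_i\C^{n_i+1}$, with a form satisfying
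\[
\Theta(\hat v_i,\hat v_i)=1-Q_i(v_i),\qquad2\Theta(\hat v_i,\hat v_j)=1+R_e(v_i,v_j)\quad(e=ij).
\]
This is possible because two faces share at most one edge. Define $\varphi$ by $k_i=G(\hat v_i)$. On its image we have $1-k_i^2=Q_i$ and $1-(k_i-k_j)^2=Q_i+Q_j+R_e$. We put $r_e=0$ on the interior edges. The image of $\varphi$ is a product, so~\eqref{e:image} holds with $c$ running over the outer chains.

\smallskip
\noindent(3) \emph{The linear equations.} By~\eqref{e:image} and Lemma~\ref{l:chain}, the functions
\[
(\beta_c(k)+r)^2-\beta_c(k)^2,\qquad r\in\Sigma_{A_c},
\]
span the space of affine functions vanishing on $\varphi(\A^n)$. This space has dimension $LD-n\geq2$. Extract a basis, and suppose that it has $d_c$ elements coming from $c$. Subdivide so that the chain $c$ has $d_c+1$ edges. In case (P) we have $d_c\geq D''$, so this is possible when $D''$ is large. Give the base edge the vector $r=0$, and give the other edges the chosen vectors. All the assertions now hold, except possibly $p_v^2\neq0$.

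Let each $r_e$ on these chains vary in its $\Sigma_{A_c}$. This does not change the restriction of any $q_e$ to $\varphi(\A^n)$, and the $\ell_e$ remain a basis on a nonempty open subset of the irreducible variety $\prod_e\Sigma_{A_c}$. For a vertex $v$ on one of these chains, the condition $p_v^2\neq0$ is also open. It is nonempty, as we see by taking one adjacent $r_e$ with $r_e^2\neq0$ and all others zero. A general choice satisfies all the conditions.
\end{proof}

\begin{theorem}\label{t:cuts}
For $L\geq2$, the maximal cuts of $L$-loop Feynman graphs are, up to isomorphism, exactly the subschemes of affine spaces defined by $3L-3$ polynomials of degree at most $2$.
\end{theorem}

\begin{proof}
A maximal cut is defined by the $q_{e_c}$ inside the affine subspace $\ell=0$, and~\eqref{e:kappa} bounds their number. Conversely, for each $L\geq2$ there is a $3$-edge-connected cubic graph with $L$ loops: start from the theta graph and repeatedly replace a vertex by a triangle. It has $3L-3$ edges and is of kind (G). Apply Proposition~\ref{p:kin}.
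\end{proof}

\subsection{From the cut to the graph hypersurface}

In case (P), put $a_i=M_{ii}$. By~\eqref{e:planarM}, the $a_i$ and $z_e$ form a system of linear coordinates on the space of chain sums $u$. With the data of Proposition~\ref{p:kin}, define
\begin{equation}\label{e:Psi}
\textup{(G)}\quad\Psi=\sum_cu_cQ_c(v),\qquad\qquad\textup{(P)}\quad\Psi=\sum_ia_iQ_i(v_i)+\sum_{e=ij}z_eR_e(v_i,v_j).
\end{equation}

\begin{proposition}\label{p:PhiPsi}
Let $S$ be an affine open subset of an affine chart of the projective space of chain sums, with $\UU_\Gamma\neq0$ on $S$. Then $\Phi_\Gamma(u,t)$ and $\Psi(u,v)$ are stably equivalent over $S$, through changes of variables which are affine on the fibres.
\end{proposition}

\begin{proof}
We show that both are stably equivalent to $\sum_ex_eq_e(k)$, viewed as a function of $(u,t,k)$.

Since $D$ is even, there are coordinates on $\C^D$ in which $k^2=\sum_{s=1}^{D/2}k^s\bar k^s$. The last term of~\eqref{e:square} is then
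\[
\sum_{s,i}k_i'^{\,s}\Bigl(-\sum_jM_{ij}\bar k_j'^{\,s}\Bigr).
\]
As $M$ is invertible on $S$, this is a sum of products of independent variables. This proves the claim for $\Phi_\Gamma$.

On the other hand $\sum_ex_eq_e=\sum_cu_cq_{e_c}+\sum_et_e\ell_e$, where the first sum on the right runs over all chains. That sum restricts to $\Psi$ on $\ell=0$. It therefore equals $\Psi+\sum_e\nu_e\ell_e$, with $\nu_e$ affine in $(v,\ell)$. Putting $t_e'=t_e+\nu_e$ gives $\Psi+\sum_et'_e\ell_e$.
\end{proof}

\section{The motives of each loop order}\label{s:realize}

\subsection{Realizing an arbitrary quadric fibration}

The function $\Psi$ is linear in the base variables. We now remove this restriction.

\begin{proposition}\label{p:fibration}
There are a torus $T$ of dimension $\delta$ and a dense open subset $S_0\subseteq T$, depending only on $\Gamma_0$, with the following property. Let $h\in\mathcal O(T)[y_1,\dots,y_m]$ have degree at most $2$ in $y$, with $m\geq2$, and let $S\subseteq S_0$ be affine and open. Then there are an admissible subdivision $\Gamma$ and an open subset $X^\circ\subseteq X_\Gamma-Y_\Gamma$ such that
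\[
K(h|_{S\times\A^m})(-j)\quad\text{is a direct summand of}\quad\HH^{N-1}_c(X^\circ),\qquad2j=N-\delta-m .
\]
\end{proposition}

\begin{proof}
\emph{Case \textup{(G)}.} Number the chains $0,\dots,\delta$. Let $T$ be the torus of the chart $u_0=1$, and let $S_0$ be its open subset $\UU_\Gamma\neq0$. For a suitable monomial $\chi$, the function $\chi h$ is a sum of terms $u_{c_0}\cdots u_{c_r}\phi\psi$ with $\phi,\psi$ affine in $y$. Here the index $0$ is allowed.

Replace each term by the left side of~\eqref{e:gadget}, with $\lambda_j=u_0$ and $\mu_j=u_{c_j}$, using separate new variables for different terms. The result has the form $\Psi$ of~\eqref{e:Psi}, and it is stably equivalent to $\chi h$. Let $\Gamma$ be the graph given by Proposition~\ref{p:kin}, and let $X^\circ$ be the part of $X_\Gamma$ over $S$. Then $\HH_c^{N-1}(X^\circ)=K(\Phi_\Gamma)$ and $K(\chi h)=K(h)$. Proposition~\ref{p:PhiPsi} and Lemma~\ref{l:stable}(2) give the claim.

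\smallskip
\noindent\emph{Case \textup{(P)}.} The \emph{dual graph} has the bounded faces as vertices and the interior edges as edges. It is connected because $\Gamma_0$ has no cut vertex.

\smallskip
\noindent(1) \emph{The torus.} Let $\widetilde T$ be the torus with coordinates $a_2,\dots,a_L$ and $z_e$ in the chart $a_1=1$. Put $w_1=1$. The homomorphism
\[
\Gm^{L-1}\to\widetilde T,\qquad a_i=w_i^2,\quad z_e=w_iw_j\quad(e=ij),
\]
is injective, since the dual graph is connected. Choose a complementary subtorus $T$, so that $\widetilde T=T\times\Gm^{L-1}$ and $\dim T=\delta$. In these coordinates $a_i=\sigma_iw_i^2$ for characters $\sigma_i$ of $T$. The second factor multiplies $\UU_\Gamma=\det M$ by $\prod w_i^2$. So the locus $\UU_\Gamma\neq0$ has the form $S_0\times\Gm^{L-1}$.

\smallskip
\noindent(2) \emph{Closed walks.} The characters of $T$ are the characters of $\widetilde T$ which are trivial on $\Gm^{L-1}$. Such a character is determined by its exponents $n_e$ in the $z_e$. The only condition on these is that they define a cycle modulo $2$ in the dual graph. A closed walk $1=i_0,i_1,\dots,i_r,i_{r+1}=1$ along edges $f_0,\dots,f_r$ gives the character
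\[
\frac{z_{f_0}\cdots z_{f_r}}{a_{i_1}\cdots a_{i_r}}.
\]
These \emph{walk characters} are closed under multiplication, and they generate the character group of $T$. Indeed, crossing an edge and returning raises its exponent by $2$, and every cycle modulo $2$ is represented by a closed walk. So for a suitable character $\chi$, the function $\chi h$ is a sum of terms of the form (walk character)$\,\cdot\,\phi\psi$, with $\phi,\psi$ affine in $y$.

\smallskip
\noindent(3) \emph{Linearization.} Assign the variables $y$ to the face $1$. Replace each term by the left side of~\eqref{e:gadget}, with $\lambda_j=a_{i_j}$ and $\mu_j=z_{f_j}$, and assign its variables $\alpha_j,\eta_j$ to the face $i_j$. Finally add $\sum_{i\geq2}a_i(1+s_i^2)$, where $s_i$ is a new variable assigned to the face $i$. The result has the form $\Psi$ of~\eqref{e:Psi}.

Let $\Gamma$ be the corresponding graph, and let $X^\circ$ be the part of $X_\Gamma$ over $S\times\Gm^{L-1}$. Apply Proposition~\ref{p:PhiPsi} and Lemma~\ref{l:linear}, and rescale $s_i$ by $w_i$. We find that $\Phi_\Gamma$ is stably equivalent over $S\times\Gm^{L-1}$ to
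\[
h'=\chi h+\sum_{i\geq2}\sigma_i(w_i^2+s_i^2).
\]

\smallskip
\noindent(4) \emph{Removing the variables $w_i$.} Let $\overline\Sigma$ be the zero locus of $h'$ in $S\times\A^{m+2L-2}$, where the $w_i$ are now allowed to vanish. Let $\Sigma$ be its open part $\prod w_i\neq0$, and put $d=\delta+m+2L-3$. By (3) and Lemma~\ref{l:stable}, $\HH^{N-1}_c(X^\circ)$ is a twist of $\HH^d_c(\Sigma)$. Each $\sigma_i(w_i^2+s_i^2)$ is a product of two independent variables over $S$, so $\HH^d_c(\overline\Sigma)\cong K(h)(1-L)$. It remains to show that $\HH^d_c(\overline\Sigma)$ is a summand of $\HH^d_c(\Sigma)$.

Let $\tau_i$ be the reflection $w_i\mapsto-w_i$. Solving for $w_i^2$ gives $\overline\Sigma/\tau_i\cong S\times\A^{m+2L-3}$, whose $\HH^d_c$ vanishes by (H3). So every $\tau_i$ acts by $-1$ on $\HH^d_c(\overline\Sigma)$. Stratify $\overline\Sigma-\Sigma$ according to which $w_i$ vanish. Each stratum is fixed pointwise by some $\tau_i$, so its cohomology has no part on which all the $\tau_i$ act by $-1$. Hence $\HH^d_c(\overline\Sigma)$ is isomorphic to that isotypic part of $\HH^d_c(\Sigma)$.
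\end{proof}

\subsection{The classification}

\begin{theorem}\label{t:realize}
Let $\Gamma_0$ be of kind \textup{(G)} or \textup{(P)}, and let $H\in\MHS^{(\delta)}$ be simple and not Tate. There is an admissible subdivision $\Gamma$ of $\Gamma_0$ such that Tate twists of $H$ are direct summands of $\Gr^W_{N-1}\HH^{N-1}(X_\Gamma)$ and of $\Gr^W_{N+1}\mot_\Gamma$.
\end{theorem}

\begin{proof}
Take $W$, of dimension $n$, from Lemma~\ref{l:gen}. We choose an irreducible closed subvariety $W_0\subseteq T$ meeting $S_0$, and a function $g$ on $T$. If $n<\delta$, let $W_0$ be birational to $W$ and put $g=1$. Such a $W_0$ exists as a hypersurface in a subtorus, and a translate of it meets $S_0$. If $n=\delta$, put $W_0=T$ and choose $g$ so that $W$ is birational to $y^2=g$.

Put $s=\delta-n$, and let $f_1,\dots,f_s\in\mathcal O(T)$ generate the ideal of $W_0$ at its generic point. Choose an affine open $S\subseteq S_0$ meeting $W_0$, on which $g$ is a unit, the $df_i$ are independent, and the $f_i$ cut out $W^\circ=W_0\cap S$. Set
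\begin{equation}\label{e:h}
h=y_1^2+y_2^2+y_3^2-g+\sum_{i=1}^sf_i\,y_{3+i}.
\end{equation}
Applying Lemma~\ref{l:stable}(1) $s$ times gives
\[
K(h|_{S\times\A^{3+s}})\cong K\bigl((y_1^2+y_2^2+y_3^2-g)|_{W^\circ\times\A^3}\bigr)(-s).
\]
By Lemma~\ref{l:odd}, this has the summand $\HH^n_c(\widetilde W^\circ)^-(-1-s)$, where $\widetilde W^\circ$ is the cover $y^2=g$ of $W^\circ$.

A twist of $H$ lies in the top weight part of $\HH^n_c(\widetilde W^\circ)^-$. If $n<\delta$, this is because the cover is trivial and the group is $\HH^n_c(W^\circ)$. If $n=\delta$, it is because $\widetilde W^\circ$ is birational to $W$, while the top weight part of the invariant summand $\HH^\delta_c(S)$ embeds in $\HH^\delta(\PP^\delta)$ and so is Tate.

Proposition~\ref{p:fibration} now places a twist of $H$ in $\Gr^W_{N-1}\HH^{N-1}_c(X^\circ)$. Proposition~\ref{p:survive} completes the proof.
\end{proof}

\begin{theorem}\label{t:main}
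Let $L\geq2$. For each of the following classes of Feynman graphs, the three collections $\{\HH^*(X_\Gamma)\}$, $\{\HH^{N-1}(X_\Gamma)\}$ and $\{\mot_\Gamma\}$ generate the same category.
\begin{enumerate}
\item For the admissible subdivisions of $\Gamma_0$, this category is $\MHS^{(\delta)}$.
\item For all graphs of loop order $L$, it is $\MHS^{(3L-4)}$.
\item For the planar graphs of loop order $L$ with all vertices on the outer face, it is $\MHS^{(L-1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
A generated category is determined by its simple objects. So (1) follows from Theorems~\ref{t:upper} and~\ref{t:realize}.

In (2), the upper bound follows from Theorem~\ref{t:upper} and~\eqref{e:kappa}. For the lower bound, apply (1) to a $3$-edge-connected cubic graph.

In (3) the dual graph is a forest, because a cycle in it would enclose a vertex of $\Gamma$. Hence $\iota(\Gamma)\leq L-1$, and Theorem~\ref{t:upper} gives the upper bound. For the lower bound, apply (1) to the $L$-loop ladder, which is of kind (P) and has $L-1$ interior edges.
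\end{proof}

\begin{corollary}\label{c:universal}
Let $L\geq2$, and let $W$ be a variety of dimension at most $3L-5$. For every simple non-Tate constituent $H$ of $\HH^*_c(W)$, the conclusion of Theorem~\ref{t:realize} holds for some $L$-loop graph. If $\dim W\leq L-2$, this graph can be taken to be a ladder with subdivided outer edges.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{l:type}(1) with Theorem~\ref{t:realize}.
\end{proof}

\begin{example}\label{x:klein}
Let $\Gamma_0$ be the theta graph, and let $C$ be the Klein quartic, with affine equation $f=u_1^3u_2+u_2^3+u_1$. Then~\eqref{e:h} reads $h=y_1^2+y_2^2+y_3^2-1+fy_4$. The first two monomials of $f$ require $3$ and $2$ pairs of new variables, so the maximal cut is an intersection of three quadrics in $\A^{14}$. The proof of Proposition~\ref{p:kin} gives $D=64$ and $3+2D-14=117$ edges. Thus $\HH^1(C)(-57)$ is a summand of the top weight middle cohomology of a two-loop cubic hypersurface in $\PP^{116}$. We have made no attempt to minimize these numbers.
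\end{example}

\subsection{Generic kinematics}

We use the lower semicontinuity of the geometric genus $p_g$, computed on a resolution. For a projective morphism from an irreducible variety onto a smooth curve, with irreducible general fibre, $p_g$ of any component of a special fibre is at most $p_g$ of the general fibre~\cite{Takayama}.

\begin{theorem}\label{t:generic}
Let $\Gamma_0$ be of kind \textup{(G)}, and let $\gamma\geq1$. There are a subdivision $\Gamma$ and an integer $D_0$ with the following property. For $D\geq D_0$, and for all masses and momenta in $\C^D$ outside a proper closed subset, $\Gr^W_{N-1}\HH^{N-1}(X_\Gamma)$ has a Hodge number $h^{p,q}\geq\gamma$ with $p-q=\delta$. For cubic $\Gamma_0$ the level is therefore exactly $3L-4$.
\end{theorem}

\begin{proof}
Choose $g$ so that $y^2=g$ is irreducible with $p_g\geq\gamma$, for instance with a smooth branch divisor of large even degree. Apply Proposition~\ref{p:fibration} to $h=y_1^2+y_2^2+y_3^2-g$. We obtain a graph $\Gamma$ and a kinematic point $s_0$ in some dimension $D_0$. It is also a kinematic point in every larger dimension.

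For a quadratic polynomial over $\C(T)$ with nondegenerate quadratic part, let $\Delta$ be the product of its Hessian determinant and its critical value. Modulo squares, $\Delta$ is unchanged by affine changes of variables and by adding $\alpha\eta$. All the equivalences used above are of this kind. So at $s_0$ the function $\Phi_\Gamma$ is a nondegenerate quadratic polynomial in an odd number $2j+1\geq3$ of variables $t$, and $\Delta\equiv\chi^4g\equiv g$ modulo squares.

As the kinematic point $s$ varies, $\Delta$ is a rational function of $(u,s)$. It is defined and nonzero at the generic point of $T\times\{s_0\}$. Apply semicontinuity along a general line through $s_0$. It shows that the cover $y^2=\Delta(u,s)$ has $p_g\geq\gamma$ for generic $s$.

For such $s$, diagonalize $\Phi_\Gamma$ over a small dense open set $S\subseteq S_0$, and let $\widetilde S$ be the cover $y^2=\Delta$ of $S$. By Lemma~\ref{l:odd} and (H2), the top weight part of $\HH^\delta_c(\widetilde S)^-(-j)$ embeds in $\Gr^W_{N-1}\HH^{N-1}(X_\Gamma)$. Varieties of dimension less than $\delta$ have no cohomology of type $(\delta,0)$, so $h^{\delta,0}$ of $\HH^\delta_c(\widetilde S)^-$ equals $p_g$. This gives $h^{\delta+j,j}\geq\gamma$. The level is at most $\delta$ by Theorem~\ref{t:upper} and (H2).
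\end{proof}

Real masses and real momenta, in Euclidean or Minkowski signature, are Zariski dense in the space of kinematics. So Theorem~\ref{t:generic} holds for almost all real parameters.

\begin{thebibliography}{99}

\bibitem{Spectrum} P.~Bargie{\l}a, H.~Frellesvig, R.~Marzucca, R.~Morales, F.~Seefeld, M.~Wilhelm and T.-Z.~Yang, \emph{The spectrum of Feynman-integral geometries at two loops}, JHEP \textbf{05} (2026), 057; arXiv:2512.13794.

\bibitem{BY} P.~Bargie{\l}a and T.-Z.~Yang, \emph{On the finite basis topologies for multi-loop high-multiplicity Feynman integrals}, arXiv:2408.06325.

\bibitem{Beauville} A.~Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 309--391.

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{BB} P.~Belkale and P.~Brosnan, \emph{Matroids, motives, and a conjecture of Kontsevich}, Duke Math. J. \textbf{116} (2003), 147--188.

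\bibitem{Bloch} S.~Bloch, \emph{Double box motive}, SIGMA \textbf{17} (2021), 048; arXiv:2105.06132.

\bibitem{BEK} S.~Bloch, H.~Esnault and D.~Kreimer, \emph{On motives associated to graph polynomials}, Comm. Math. Phys. \textbf{267} (2006), 181--225.

\bibitem{Bourjaily} J.~L.~Bourjaily, \emph{Prescriptive master integrals of maximal weight at two loops}, arXiv:2610.10672.

\bibitem{BMHW} J.~L.~Bourjaily, A.~J.~McLeod, M.~von Hippel and M.~Wilhelm, \emph{A (bounded) bestiary of Feynman integral Calabi--Yau geometries}, arXiv:1810.07689.

\bibitem{Brown} F.~Brown, \emph{Feynman amplitudes, coaction principle, and cosmic Galois group}, Commun. Number Theory Phys. \textbf{11} (2017), 453--556; arXiv:1512.06409.

\bibitem{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem{DHV} C.~F.~Doran, A.~Harder and P.~Vanhove, with an appendix by E.~Pichon-Pharabod, \emph{Motivic geometry of two-loop Feynman integrals}, arXiv:2302.14840.

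\bibitem{Higman} G.~Higman, \emph{The units of group-rings}, Proc. London Math. Soc. \textbf{46} (1940), 231--248.

\bibitem{HHM} L.-H.~Huang, R.-J.~Huang and Y.-Q.~Ma, \emph{Tame multi-leg Feynman integrals beyond one loop}, arXiv:2412.21053.

\bibitem{MT} M.~Marcolli and G.~Tabuada, \emph{Feynman quadrics-motive of the massive sunset graph}, arXiv:1705.10307.

\bibitem{MvH} A.~J.~McLeod and M.~von Hippel, \emph{Traintracks all the way down}, arXiv:2306.11780.

\bibitem{Mounoud} U.~Mounoud, \emph{Motivic Galois theory for one-loop Feynman integrals in momentum space}, arXiv:2605.20106.

\bibitem{PS} C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem{Pirola} G.~P.~Pirola, \emph{Curves on generic Kummer varieties}, Duke Math. J. \textbf{59} (1989), 701--708.

\bibitem{Reid} M.~Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, Cambridge, 1972.

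\bibitem{Takayama} S.~Takayama, \emph{On the invariance and the lower semi-continuity of plurigenera of algebraic varieties}, J. Algebraic Geom. \textbf{16} (2007), 1--18.

\bibitem{Valiant} L.~G.~Valiant, \emph{Completeness classes in algebra}, Proc. 11th ACM Symposium on Theory of Computing (1979), 249--261.

\bibitem{Weinzierl} S.~Weinzierl, \emph{Feynman integrals}, Springer, 2022.

\bibitem{YGZ} F.~Yang, J.~Gong and Y.~Zhang, \emph{Genus drop involving non-hyperelliptic curves in Feynman integrals}, arXiv:2605.07729.

\end{thebibliography}

\end{document}
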